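\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bmX}{\bm X}
\newcommand{\bmS}{\bm S}
\newcommand{\bmW}{\bm W}
\newcommand{\bmZ}{\bm Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\rF}{\mathrm F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Corr}{Corr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

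\title{Long Random Matrices and the Computational Threshold of Tensor SVD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a well conditioned tensor of order $k\geq3$, side $n$ and multilinear rank $r=o(n)$ from standard Gaussian noise, when the singular values of its unfoldings are at least $\la n^{k/4}$. For bounded rank, tensor unfolding has a phase transition at $\la=1$. For rank one, larger polynomial running times are known to lower this constant indefinitely. We show that for large rank there is a sharp computational threshold, located at
$\la_*=\big((k-1)^{k-1}/k^k\big)^{1/4}<1$.
Above $\la_*$, a reweighted unfolding recovers the signal subspaces in $O(n^{k+1})$ operations. Below $\la_*$, for a signal with Gaussian core and factors, polynomials of degree $o(\sqrt r)$ do asymptotically no better than the zero estimator, and we compute their optimal correlation exactly.
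\end{abstract}

\section{Introduction}

Arrays with three or more axes are common in imaging, genomics and signal processing. They are usually compressed by finding one low dimensional subspace for each axis. The statistical form of this task is \emph{tensor SVD} \cite{ZX}. One observes
\begin{align}\label{e:model}
\bmX=\bmS+n^{-k/4}\bmW\in(\bR^n)^{\otimes k},
\end{align}
where $\bmW$ has independent standard Gaussian entries. For each axis $c$, the $n\times n^{k-1}$ unfolding $\Mat_c(\bmS)$ of the signal has rank $r$, and the goal is to estimate the projection $P_c$ onto its column space. The signal-to-noise ratio $\la$ is a lower bound on the nonzero singular values of these unfoldings. The case $r=1$ is the spiked tensor model of Richard and Montanari \cite{RM}.

For $k=2$ and bounded $r$, the problem is governed by the BBP transition at $\la=1$ \cite{BBP,BGN}. For $k\geq3$, exhaustive search succeeds well below $\la\asymp1$, but efficient algorithms are believed not to. The standard ones are the higher order SVD and the higher order orthogonal iteration (HOOI) of De Lathauwer, De Moor and Vandewalle \cite{DDV1,DDV2}. For $k=3$ and $r=O(\sqrt n)$, Zhang and Xia \cite{ZX} proved that HOOI attains the minimax rate when $\la$ exceeds a large unspecified constant. They also proved hardness for $\la\leq n^{-\eps}$, assuming a hypergraph planted clique conjecture.

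Exact constants are known for particular algorithms. Ben Arous, Huang and Huang \cite{BHH} treated an unfolding as a low rank perturbation of a \emph{long} random matrix, and showed that for $r=1$ its top singular vector correlates with the signal precisely above $\la=1$. Feldman and Donoho \cite{FD} studied further spectral methods, Lebeau, Chatelain and Couillet \cite{LCC} treated bounded multilinear rank, and Szwagier, Mai and Goulart \cite{SMG} treated symmetric tensors. In rank one these constants are not barriers. Wein, El Alaoui and Moore \cite{WEM} conjectured for the symmetric model that every fixed $\la>0$ can be reached in polynomial time, with an exponent depending on $\la$. This was proved by Kothari and Xu \cite{KX} and by Li \cite{Li}.

These works leave open whether tensor SVD has a sharp computational threshold at larger rank, and whether unfolding attains it. In this paper we answer both questions, with hardness understood in the sense of low degree polynomials. There is a sharp threshold, and it lies strictly below the one for unfolding, at
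\begin{align}\label{e:star}
\la_*=\left(\frac{(k-1)^{k-1}}{k^k}\right)^{1/4}.
\end{align}
This is about $0.620$ for $k=3$ and $0.570$ for $k=4$. For $\la>\la_*$ and every $r=o(n)$, we recover the subspaces of every well conditioned signal in $O(n^{k+1})$ operations. The exponent does not grow as $\la$ approaches $\la_*$. For $\la<\la_*$ and a random signal of rank $r\to\infty$, we prove that all polynomials of degree $o(\sqrt r)$ fail.

Our starting point is the idea of \cite{BHH}: a long matrix should be read through its small Gram matrix, where a master equation decides the fate of a spike. Below its transition, that Gram matrix has no outlier, but it is still slightly biased towards the signal. We use this bias to weight the columns of the other unfoldings, which strengthens their spikes. This couples the $k$ master equations into one nonlinear equation, whose solution disappears at $\la_*$.

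Section \ref{s:main} states our results on the weights and on low degree polynomials. Section \ref{s:svd} applies them to tensor SVD. The remaining proofs are in Section \ref{s:proof}.

\medskip
\noindent\textbf{Notations }
The order $k\geq3$ is fixed and $n\to\infty$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_\rF$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\preceq$ for the positive semidefinite order. Kronecker products act on tensors axis by axis. When an axis $c$ is singled out, $R\otimes B$ acts by $R$ on axis $c$ and by $B$ on the others, so that $\Mat_c((R\otimes B)\bmS)=R\,\Mat_c(\bmS)B^\top$. Running times count arithmetic operations and Gaussian samples, and an $n\times n$ SVD is charged $O(n^3)$.

\section{Main Results}\label{s:main}

Let $\cS(r,\la,\Lambda)$ be the set of tensors $\bmS$ such that every $\Mat_c(\bmS)$ has rank $r$, with nonzero singular values in $[\la,\Lambda]$.

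\subsection{Master Equation}\label{s:master}

We first explain the threshold heuristically. No proof relies on this paragraph. Let $r=1$, and let $v$ be the signal direction on one axis. The centered Gram matrix $G$ of the corresponding unfolding behaves like a Wigner matrix with the spike $\la^2vv^\top$. The rank one perturbation formula gives
\[
\langle v,(z-G)^{-1}v\rangle\approx \frac{m(z)}{1-\la^2m(z)},
\]
where $m$ is the Stieltjes transform of the semicircle law. For $\la<1$ there is no pole, and the spectral measure of $v$ has density $h(x)=(1-\la^2x+\la^4)^{-1}$ with respect to that law. The matrix $A=h(G)$ then has $\langle v,Av\rangle\approx\|A\|_\rF^2/n\approx y$, where $y=1/(1-\la^4)$. Now weight the columns of an unfolding by such matrices on the $k-1$ other axes. The spike of its Gram matrix is multiplied by $y^{k-1}$ and the noise by $y^{(k-1)/2}$, so $\la^4$ is replaced by $\la^4y^{k-1}$. Iterating leads to
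\begin{align}\label{e:master}
y=\frac1{1-\la^4y^{k-1}},\qquad\text{that is,}\qquad y=1+\la^4y^k.
\end{align}
This argument ignores the dependence of the weights on the noise, which is the main difficulty.

By Lagrange inversion, the power series solution of \eqref{e:master} is
\begin{align}\label{e:y}
y(\la)=\sum_{d\geq0}f_d\,\la^{4d},\qquad f_d=\frac1{(k-1)d+1}\binom{kd}{d}.
\end{align}
Stirling's formula shows that its radius of convergence is $\la_*$. For $\la<\la_*$ it is the smallest positive root of \eqref{e:master}, and for $\la>\la_*$ we have $y(\la)=\infty$.

\subsection{Weights for Long Random Matrices}

Our first theorem produces weights with the quality predicted by \eqref{e:master}.

\begin{theorem}\label{t:weights}
There are polynomials $y_L(\la)$ which increase to $y(\la)$ as $L\to\infty$ and have the following property. Fix $\la>0$, $L\geq1$ and $\eta>0$. One can compute in $O(n^{k+1})$ operations matrices $A_1,\dots,A_k\in\bR^{n\times n}$, which are polynomials of bounded degree in $\bmX$ and auxiliary Gaussian variables, such that the following holds. If every $\Mat_c(\bmS)$ has rank at most $r$ and norm at most $\Lambda$, then for every deterministic matrix $R$,
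\begin{gather}
0\preceq\bE A_c\preceq CI,\qquad \Var\langle A_c,R\rangle\leq\frac Cn\|R\|_\rF^2,\label{e:Avar}\\
\bE\|A_c\|_\rF^2\leq(1+\eta)\,y_L(\la)\,n+Cr.\label{e:Anorm}
\end{gather}
If moreover $\bmS\in\cS(r,\la,\Lambda)$, then
\begin{align}\label{e:Amean}
\bE A_c\succeq y_L(\la)P_c.
\end{align}
Here $C$ is a polynomial in $\Lambda$ whose coefficients depend only on $k,\la,L,\eta$.
\end{theorem}

\subsection{Low Degree Polynomials}

The next theorem shows that these weights cannot be improved when the rank is large.

\begin{assumption}\label{a:prior}
The rank satisfies $r\to\infty$ and $r=o(n)$, and
\[
\bmS=\la\, r^{-(k-1)/2}(U_1\otimes\cdots\otimes U_k)\bm G.
\]
The core $\bm G\in(\bR^r)^{\otimes k}$ has $N(0,1)$ entries, the factors $U_c\in\bR^{n\times r}$ have $N(0,1/n)$ entries, and all these entries are independent of each other and of $\bmW$.
\end{assumption}

The usual bounds on the extreme singular values of the Gaussian matrices $U_c$ and $\Mat_c(\bm G)$ give two facts. First, $\bmS\in\cS(r,\la-o(1),\la+o(1))$ with probability tending to one. Second, every moment of $\|\Mat_c(\bmS)\|$ stays bounded. Let $Q=U_1U_1^\top$ and define
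\[
\Corr_D^2=\sup_F\frac{\big(\bE\langle F(\bmX),Q\rangle\big)^2}{\bE\|F(\bmX)\|_\rF^2},
\]
where $F$ ranges over nonzero $n\times n$ matrices of polynomials of degree at most $D$.

\begin{theorem}\label{t:low}
Under Assumption \ref{a:prior}, fix $\la\neq\la_*$, and let $D\to\infty$ with $D=o(\sqrt r)$. Then
\begin{align}\label{e:corr}
\frac n{r^2}\Corr_D^2\longrightarrow y(\la).
\end{align}
If $\la<\la_*$, then uniformly over all $F$ of degree at most $D$,
\begin{align}\label{e:mmse}
\bE\|F(\bmX)-P_1\|_\rF^2\geq r\,\big(1-O(r/n)\big).
\end{align}
\end{theorem}

The zero estimator has error $r$, so \eqref{e:mmse} rules out even weak recovery.

\begin{remark}
Degree $O(\log n)$ is the customary proxy for polynomial time, and Theorem \ref{t:low} exceeds it once $r\gg(\log n)^2$. For $r=n^a$ it covers degree $o(n^{a/2})$. It is an unconditional statement about polynomials, and evidence rather than proof of hardness for general algorithms.
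\end{remark}

\begin{remark}
The threshold cannot be seen through detection. The signal shifts $\|\bmX\|_\rF^2$ by about $\la^2r$, while under pure noise this statistic has fluctuations of order one. So detection is easy for every $\la>0$.
\end{remark}

The proof of Theorem \ref{t:low} starts from the cumulant bound of Schramm and Wein \cite{SW}. Sharp low degree thresholds for estimation in matrix models were found by Sohn and Wein \cite{SoW} and by Even, Giraud and Verzelen \cite{EGV}. Fu and Sohn \cite{FS} studied planted hypergraphs and tensor PCA. The diagrams that dominate our sums are the \emph{melons} of random tensor theory. Their enumeration by \eqref{e:y}, and the removal of a leaf used in Lemma \ref{l:stable}, come from the work of Bonzom, Gurau, Riello and Rivasseau \cite{BGRR} and of Gurau \cite{Gurau}. Individual tensor networks were used as statistics in \cite{OTR,KMW}. Averaging over self-avoiding structures follows Hopkins and Steurer \cite{HS}, and the splitting of one observation into independent ones is Gaussian cloning \cite{BBH}. To our knowledge, the reweighting scheme and the identification of \eqref{e:star} as a computational threshold are new.

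\section{Tensor SVD}\label{s:svd}

We now turn the weights into an estimator. Fix a small $\eps>0$, and let $\bmZ_1,\dots,\bmZ_4$ be fresh standard Gaussian tensors. Apply an orthogonal $5\times5$ matrix with first column $(\sqrt{1-4\eps},\sqrt\eps,\dots,\sqrt\eps)$ to $(\bmX,n^{-k/4}\bmZ_1,\dots,n^{-k/4}\bmZ_4)$. This gives
\begin{align}\label{e:split}
\bmX^{(0)}=\sqrt{1-4\eps}\,\bmS+n^{-k/4}\bmW^{(0)},\qquad
\bmX^{(i)}=\sqrt\eps\,\bmS+n^{-k/4}\bmW^{(i)},\quad 1\leq i\leq4,
\end{align}
with independent standard Gaussian noises. For a matrix $B$ acting on the axes other than $c$, let
\[
K_c^{ij}(B)=\eps^{-1}\Mat_c(\bmX^{(i)})\,B\,\Mat_c(\bmX^{(j)})^\top .
\]

\begin{algorithm}[H]
\KwIn{$\bmX$, $r$, $\la$, and parameters $\eps,L$}
Split $\bmX$ as in \eqref{e:split}\;
Compute $A_1,\dots,A_k$ from $\bmX^{(0)}$ by Theorem \ref{t:weights}, with parameters $\la'=\sqrt{1-4\eps}\,\la$, $L$, $\eta=1/2$\;
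For each $c$, pick $c'\neq c$ and let $B$ act by $A_{c'}$ on axis $c'$ and trivially on the rest. Let $\hat P_c$ project onto the top $r$ left singular vectors of $K^{12}_c(B)$\;
For each $c$, let $\tilde P_c$ project onto the top $r$ left singular vectors of $K_c^{34}\big(\bigotimes_{c'\neq c}\hat P_{c'}\big)$\;
\KwOut{$\hat P_c$ and $\tilde P_c$ for $1\leq c\leq k$}
\caption{Reweighted Unfolding}
\end{algorithm}

\begin{theorem}\label{t:svd}
Fix $\Lambda\geq\la>\la_*$ and $\delta>0$, and let $1\leq r=o(n)$. There are $\eps$ and $L$, depending only on $k,\la,\delta$, for which Algorithm 1 takes $O(n^{k+1})$ operations and has the following guarantee. For $n$ large and every $\bmS\in\cS(r,\la,\Lambda)$, with probability at least $1-\delta$,
\begin{align}\label{e:frob}
\max_c\|\hat P_c-P_c\|_\rF^2\leq\delta r.
\end{align}
If $r=o(\sqrt n)$, then with probability at least $1-\delta$ we also have
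\begin{align}\label{e:op}
\max_c\|\tilde P_c-P_c\|\leq Cn^{-(k-2)/4},\qquad C=C(k,\la,\Lambda,\delta).
\end{align}
\end{theorem}

Under Assumption \ref{a:prior}, Theorems \ref{t:low} and \ref{t:svd} meet at $\la_*$. Low degree polynomials recover nothing below it, and Algorithm 1 recovers almost everything above it. For $k=3$, the rate in \eqref{e:op} is the minimax rate of \cite{ZX}. For $r=1$, the theorem gives overlap tending to one throughout $\la_*<\la<1$, where the unfolding estimator has vanishing overlap \cite{BHH}. The constant in the running time is large, and we have not tried to reduce it.

\begin{proof}[Proof of Theorem \ref{t:svd}]
Let $W,W'$ be independent standard Gaussian matrices with $n$ rows. For deterministic $H$ one has
\begin{align}\label{e:chevet}
\bE\|WH\|\leq\sqrt n\,\|H\|+\|H\|_\rF,
\end{align}
see \cite[Proposition 10.1]{HMT}. Applying this twice gives a bound for long matrices in which the number of columns does not appear:
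\begin{align}\label{e:long}
\bE\|WBW'^\top\|\leq n\|B\|+2\sqrt n\,\|B\|_\rF.
\end{align}

Choose $\eps$ with $\la'>\la_*$, so that $y:=y_L(\la')\to\infty$ as $L\to\infty$. Fix $c$, and write $S=\Mat_c(\bmS)$, $W_i=\Mat_c(\bmW^{(i)})$ and $A=A_{c'}$. The matrix in step 3 is $K=K_0+E_1+E_2$, where
\begin{gather*}
K_0=S(\bE B)S^\top,\qquad E_1=\eps^{-1}n^{-k/2}W_1BW_2^\top,\\
E_2=S(B-\bE B)S^\top+\eps^{-1/2}n^{-k/4}\big(SBW_2^\top+W_1BS^\top\big).
\end{gather*}
By \eqref{e:Amean}, $K_0=P_cK_0P_c\succeq\la^2yP_c$.

The matrix $B$ is independent of $W_1,W_2$, and it has $\|B\|\leq\|A\|_\rF$ and $\|B\|_\rF=n^{(k-2)/2}\|A\|_\rF$. By \eqref{e:Anorm}, $\bE\|A\|_\rF^2\leq2yn$ for large $n$. Since $k\geq3$, \eqref{e:long} yields
\[
\bE\|E_1\|\leq3\eps^{-1}n^{-1/2}\,\bE\|A\|_\rF\leq5\eps^{-1}\sqrt y.
\]
The tensor $\bmS$ is fixed by $P_{c'}$ on axis $c'$, so the first term of $E_2$ has Frobenius norm at most $\Lambda^2\|P_{c'}(A-\bE A)P_{c'}\|_\rF$. By \eqref{e:Avar}, its second moment is $O(r^2/n)$. The same bound \eqref{e:Avar} shows that $\bE AA^\top$ and $\bE A^\top A$ have bounded norm. Hence $\bE\|SBW_2^\top\|_\rF^2=n\,\bE\|SB\|_\rF^2=O(nr)$, and likewise for the last term. Altogether,
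\begin{align}\label{e:E2}
\bE\|E_2\|_\rF^2=O\big(r^2/n+rn^{1-k/2}\big)=o(r).
\end{align}

Let $\Delta=\hat P_cK-K_0$, which has rank at most $2r$. As $\hat P_cK$ is a best rank $r$ approximation of $K$, we have $\|\Delta\|_\rF^2\leq2\langle\Delta,E_1+E_2\rangle$. Thus $\|\Delta\|_\rF\leq2\sqrt{2r}\|E_1\|+2\|E_2\|_\rF$. On the other hand,
\[
\|\Delta\|_\rF\geq\|(I-\hat P_c)K_0\|_\rF\geq\la^2y\,\|(I-\hat P_c)P_c\|_\rF=\la^2y\,\|\hat P_c-P_c\|_\rF/\sqrt2.
\]
It follows that
\[
\bE\|\hat P_c-P_c\|_\rF\leq\Big(\frac{20}{\eps\la^2\sqrt y}+o(1)\Big)\sqrt r.
\]
Taking $L$ large, Markov's inequality proves \eqref{e:frob}.

For \eqref{e:op}, note that $\|(I-\hat P_c)K\|\leq\|K-K_0\|$, and therefore
\begin{align}\label{e:wedin}
\|\hat P_c-P_c\|=\|(I-\hat P_c)P_c\|\leq\frac{2\|K-K_0\|}{s_r(K_0)},
\end{align}
where $s_r$ is the $r$-th singular value. If $r=o(\sqrt n)$, then \eqref{e:E2} gives $\bE\|E_2\|_\rF^2=o(1)$. So for large $L$, with probability at least $1-\delta/2$, we have $\|\hat P_c-P_c\|\leq1/2$ for all $c$. Condition on such an outcome, and let $B=\bigotimes_{c'\neq c}\hat P_{c'}$. Then $P_{c'}\hat P_{c'}P_{c'}\succeq\frac34P_{c'}$, so $SBS^\top\succeq(3/4)^{k-1}\la^2P_c$. By \eqref{e:chevet} and \eqref{e:long},
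\[
\bE\|K_c^{34}(B)-SBS^\top\|=O\Big(n^{-k/4}\sqrt n+n^{-k/2}\big(n+\sqrt n\,r^{(k-1)/2}\big)\Big)=O\big(n^{-(k-2)/4}\big).
\]
Now \eqref{e:wedin}, applied to step 4, and Markov's inequality give \eqref{e:op}. Finally, multiplying a tensor by an $n\times n$ matrix along one axis costs $O(n^{k+1})$, and so does each Gram product.
\end{proof}

\section{Melonic Diagrams and Long Random Matrices}\label{s:proof}

Sections \ref{s:diagrams} and \ref{s:trees} develop the combinatorics that both bounds share. We prove Theorem \ref{t:weights} in Section \ref{s:pweights} and Theorem \ref{t:low} in Section \ref{s:plow}.

\subsection{Diagrams}\label{s:diagrams}

Consider perfect matchings of the set $V_d=\{1,\dots,2d\}\cup\{*,*'\}$. We call $\{*,*'\}$ the \emph{root}. The union of two matchings $\alpha,\beta$ is a collection of alternating cycles, a common pair being a cycle of length two. Let $\cyc(\alpha,\beta)$ be their number, and set $\dist(\alpha,\beta)=d+1-\cyc(\alpha,\beta)$.

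A \emph{switching} replaces pairs $\{a,a'\},\{b,b'\}$ by $\{a,b\},\{a',b'\}$, and we say that it \emph{creates} $\{a,b\}$. It changes the number of cycles by at most one. If $e\in\beta\setminus\alpha$, then creating $e$ in $\alpha$ splits $e$ off from its cycle, and lowers $\dist(\alpha,\beta)$ by exactly one. Hence $\dist$ is the least number of switchings from $\alpha$ to $\beta$, and it is a metric.

Wick's formula for $\bE|g|^{2d+2}$, with $g$ standard Gaussian in $\bR^N$, gives the polynomial identity $\sum_\beta N^{\cyc(\alpha,\beta)}=\prod_{j=0}^d(N+2j)$. Therefore
\begin{align}\label{e:ball}
\sum_\beta x^{\dist(\alpha,\beta)}=\prod_{j=0}^d(1+2jx)\leq e^{d(d+1)x},\qquad x>0.
\end{align}

A \emph{diagram} is a tuple $(\pi_0,\pi)$ of matchings, with $\pi=(\pi_1,\dots,\pi_k)$, satisfying two conditions: the root belongs to $\pi_c$ for every $c\neq1$, including $c=0$, and the union of all $k+1$ matchings is connected. Its \emph{excess} is
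\[
\omega(\pi_0,\pi)=\sum_{c=1}^k\dist(\pi_0,\pi_c)-d.
\]
Its \emph{incidence graph} has a vertex for each pair of $\pi_0$, and a vertex for each color $c\geq1$ and each cycle of $\pi_0\cup\pi_c$. Each pair is joined to the $k$ cycles that contain it. This graph is connected and has $k(d+1)$ edges, so its cyclomatic number is
\[
k(d+1)-(d+1)-\sum_{c=1}^k\cyc(\pi_0,\pi_c)+1=\omega.
\]
Thus $\omega\geq0$, with equality exactly when the incidence graph is a tree. Such diagrams are called \emph{melonic}, and $\cM_d$ denotes the set of them.

\begin{lemma}\label{l:surgery}
For every diagram $(\pi_0,\pi)$ there is $\tilde\pi$ with $(\pi_0,\tilde\pi)\in\cM_d$ and $\sum_c\dist(\pi_c,\tilde\pi_c)\leq\omega(\pi_0,\pi)$.
\end{lemma}

\begin{proof}
If $\omega>0$, take an edge lying on a circuit of the incidence graph. It joins a pair $e\in\pi_0$ to a cycle of some color $c$ that contains other pairs of $\pi_0$, so $e\notin\pi_c$. Create $e$ in $\pi_c$. This deletes the chosen edge and attaches a new leaf to $e$, so the graph stays connected and $\omega$ drops by one. If $c\neq1$, the root remains in $\pi_c$. Repeat $\omega$ times.
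\end{proof}

To $\pi$ we associate a tensor $\delta_\pi$. It has an index $i_v^c\in\{1,\dots,n\}$ for each $v\in\{1,\dots,2d\}$ and each color $c\geq1$, and two more indices $i_*^1,i_{*'}^1$. Its entry is $1$ if $i_v^c=i_w^c$ for all $\{v,w\}\in\pi_c$ and all $c\geq1$, ignoring the root when $c\neq1$, and is $0$ otherwise. Counting free indices gives
\[
\langle\delta_\pi,\delta_{\pi'}\rangle=n^{kd+1-\sum_c\dist(\pi_c,\pi'_c)}.
\]
By \eqref{e:ball}, the row sums of this Gram matrix are at most $n^{kd+1}e^{kd(d+1)/n}$. Hence for any real coefficients,
\begin{align}\label{e:gram}
\Big\|\sum_\pi w(\pi)\delta_\pi\Big\|_\rF^2\leq n^{kd+1}e^{kd(d+1)/n}\sum_\pi w(\pi)^2.
\end{align}

\subsection{Trees}\label{s:trees}

A \emph{tree of color $c$} is a finite, possibly empty, sequence of nodes, each of which carries one tree of color $c'$ for every $c'\neq c$. We call the sequence its \emph{chain}, and write $|\tau|$ for the total number of nodes at all levels, which is required to be finite. The generating function $\sum_\tau\la^{4|\tau|}$ over trees of a given color satisfies \eqref{e:master}. So there are $f_d$ such trees with $d$ nodes.

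To \emph{wire} a tree of color $c$ with chain length $j$ from a point $p$ to a point $q$, introduce new points $a_1,b_1,\dots,a_j,b_j$, and put each $\{a_i,b_i\}$ in $\pi_0$. Put
\[
\{p,a_1\},\ \{b_1,a_2\},\ \dots,\ \{b_j,q\}
\]
in $\pi_c$, or just $\{p,q\}$ if $j=0$. Then wire each tree carried by the $i$-th node from $a_i$ to $b_i$.

Wire a tree of color $1$ with $d$ nodes from $*$ to $*'$, add the root to $\pi_c$ for $c\neq1$, and label the new points by $1,\dots,2d$. The result is a melonic diagram. Conversely, given a melonic diagram, read the cycle of color $1$ through the root, starting with $\pi_1(*)$. This lists $a_1,b_1,\dots,a_j,b_j$. Continue in the same way with the other cycles through each $\{a_i,b_i\}$, starting from $a_i$. Because the incidence graph is a tree, every pair is met exactly once. The two constructions are inverse to each other, so
\begin{align}\label{e:count}
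|\cM_d|=(2d)!\,f_d.
\end{align}

The next lemma is where the combinatorics needs $k\geq3$.

\begin{lemma}\label{l:stable}
If $(\pi_0,\pi)$ and $(\pi_0',\pi)$ are diagrams with excesses $\omega$ and $\omega'$, then $\dist(\pi_0,\pi_0')\leq\omega+\omega'$. In particular, a melonic diagram is determined by $\pi$.
\end{lemma}

\begin{proof}
We claim that for $(\pi_0,\tilde\pi)\in\cM_d$ and every matching $\alpha$ containing the root,
\begin{align}\label{e:claim}
\sum_{c=1}^k\dist(\alpha,\tilde\pi_c)\geq d+\dist(\pi_0,\alpha).
\end{align}
This is trivial for $d=0$. For $d\geq1$, take a node that carries only empty trees, in a chain of color $c$. Its pair $e$ belongs to $\pi_0$ and to $\tilde\pi_{c'}$ for all $c'\neq c$, but not to $\tilde\pi_c$.

If $e\notin\alpha$, create $e$ in $\alpha$. The left side of \eqref{e:claim} decreases by at least $(k-1)-1\geq1$, and the right side decreases by exactly one. So it suffices to treat the case $e\in\alpha$. Delete the two points of $e$, and join their partners in $\tilde\pi_c$. This removes the node from its chain and leaves a melonic diagram of size $d-1$. The distance $\dist(\alpha,\tilde\pi_c)$ drops by one, and all other distances in \eqref{e:claim} are unchanged. The claim follows by induction.

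Now take $\tilde\pi$ from Lemma \ref{l:surgery} and $\alpha=\pi_0'$. By the triangle inequality, the left side of \eqref{e:claim} is at most $d+\omega'+\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{t:weights}}\label{s:pweights}

Attach a tensor $\bmX_v$ to each of the $2|\tau|$ points of a tree $\tau$ of color $c$. Let $\tau_{i,c'}$ be the trees carried by the $i$-th node of its chain. Define recursively the $n\times n$ matrix
\begin{align}\label{e:F}
F_\tau=\prod_{i=1}^j\Big[\Mat_c(\bmX_{a_i})\Big(\bigotimes_{c'\neq c}F_{\tau_{i,c'}}\Big)\Mat_c(\bmX_{b_i})^\top\Big],
\end{align}
where the product is taken from left to right and the empty product is $I$. It can be computed in $O(|\tau|n^{k+1})$ operations. For $c=1$, it is the contraction of $\bigotimes_v\bmX_v$ with the tensor $\delta_\pi$ of the wired diagram.

In this subsection $C$ denotes a polynomial in $\Lambda$ which may change from line to line. Its coefficients do not depend on $n$ or $r$.

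\begin{lemma}\label{l:indep}
Fix $\sigma>0$ and a tree $\tau$. Suppose that every $\Mat_c(\bmS)$ has rank at most $r$ and norm at most $\Lambda$. Let $\bmX_v=\bmS+\sigma n^{-k/4}\bmW_v$ with independent standard Gaussian $\bmW_v$. Let $F=F_\tau$, and let $F^0$ be the same matrix with $\bmS$ replaced by $0$. Then for every deterministic $R$,
\begin{align}\label{e:three}
\|\bE F\|\leq C,\qquad \Var\langle F,R\rangle\leq\frac Cn\|R\|_\rF^2,\qquad \bE\|F-F^0\|_\rF^2\leq Cr.
\end{align}
\end{lemma}

\begin{proof}
Taking $R=ue_j^\top$ or $R=e_ju^\top$ and summing over $j$, we see that the first two bounds imply
\begin{align}\label{e:second}
\|\bE FF^\top\|+\|\bE F^\top F\|\leq C,\qquad \bE\|F\|_\rF^2\leq Cn.
\end{align}
We argue by induction on $|\tau|$, the empty tree being trivial. Split off the first node of the chain:
\[
F=\Mat_c(\bmX_a)\,B\,\Mat_c(\bmX_b)^\top F_c,\qquad B=\bigotimes_{c'\neq c}F_{c'}.
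\]
Here $F_c$ belongs to the rest of the chain. The matrices $F_1,\dots,F_k$ are independent of each other and of $\bmW_a,\bmW_b$. They satisfy \eqref{e:three} and \eqref{e:second}, and so do the $F^0_{c'}$. The bound on $\|\bE F\|$ follows at once.

For deterministic $R'$, independence and \eqref{e:second} give
\begin{align}\label{e:key}
\bE\|(R'\otimes B)\bmS\|_\rF^2\leq C\|R'\Mat_c(\bmS)\|_\rF^2\leq C\|R'\|_\rF^2.
\end{align}
This remains true if $B$ is transposed or one of its factors is replaced by $I$.

\emph{Variance.} Put $\cB=(RF_c^\top)\otimes B$. Then
\[
\langle F,R\rangle=\langle\bmS,\cB\bmS\rangle+\sigma n^{-k/4}\big(\langle\bmW_a,\cB\bmS\rangle+\langle\bmS,\cB\bmW_b\rangle\big)+\sigma^2n^{-k/2}\langle\bmW_a,\cB\bmW_b\rangle.
\]
We have $\bE\|RF_c^\top\|_\rF^2\leq C\|R\|_\rF^2$. By \eqref{e:key}, the two middle terms have second moment at most $Cn^{-k/2}\|R\|_\rF^2$. The last term has second moment $\sigma^4n^{-k}\bE\|\cB\|_\rF^2\leq Cn^{-1}\|R\|_\rF^2$.

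The first term is linear in each of $F_1,\dots,F_k$. For $c'\neq c$, let $\cB_{c'}$ be $\cB$ with $F_{c'}$ replaced by $I$. The coefficients of $F_{c'}$ and of $F_c$ are respectively
\[
\Mat_{c'}(\bmS)\,\Mat_{c'}(\cB_{c'}\bmS)^\top\qquad\text{and}\qquad\Mat_c(\bmS)\,\Mat_c\big((R^\top\otimes B^\top)\bmS\big)^\top.
\]
Each unfolding of $\bmS$ has norm at most $\Lambda$, so by \eqref{e:key} each coefficient has expected squared Frobenius norm at most $C\|R\|_\rF^2$. The Efron--Stein inequality and the induction hypothesis give $\Var\langle\bmS,\cB\bmS\rangle\leq Cn^{-1}\|R\|_\rF^2$. This proves the second bound in \eqref{e:three}, and hence \eqref{e:second} for $F$.

\emph{Comparison with pure noise.} Write $S,W_a,W_b$ for the unfoldings along $c$, and $B^0=\bigotimes_{c'\neq c}F^0_{c'}$. Then
\[
F-F^0=SB\,\Mat_c(\bmX_b)^\top F_c+\sigma n^{-k/4}W_aBS^\top F_c+\sigma^2n^{-k/2}W_a\big(BW_b^\top F_c-B^0W_b^\top F_c^0\big).
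\]
The first term is the average of $P_cF$ over $\bmW_a$. By Jensen's inequality and \eqref{e:second}, its expected squared Frobenius norm is at most $Cr$. For the second term this quantity equals
\[
\sigma^2n^{1-k/2}\,\bE\|(F_c^\top\otimes B)\bmS\|_\rF^2\leq C\|\bmS\|_\rF^2\leq Cr.
\]
For the third it equals
\[
\sigma^4n^{1-k}\,\bE\Big\|\bigotimes_{c'=1}^kF_{c'}-\bigotimes_{c'=1}^kF_{c'}^0\Big\|_\rF^2.
\]
Replace the factors one at a time. The pairs $(F_{c'},F^0_{c'})$ are independent, so each replacement contributes at most $Cr\,n^{k-1}$ to the last expectation. This proves the third bound.
\end{proof}

Lemma \ref{l:indep} needs independent observations at all points. A single set of clones would lose a large factor in $\la$. We recover this factor by averaging over many assignments of clones to points.

\begin{proof}[Proof of Theorem \ref{t:weights}]
Let $\cT^c_0$ contain only the empty tree. Let $\cT_{t+1}^c$ be the set of trees of color $c$ whose chain has length at most $L$ and whose nodes carry trees from the sets $\cT_t^{c'}$. The sums $z_t=\sum_{\tau\in\cT_t^c}\la^{4|\tau|}$ satisfy
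\begin{align}\label{e:z}
z_0=1,\qquad z_{t+1}=\sum_{j=0}^L\big(\la^4z_t^{k-1}\big)^j.
\end{align}
Define $y_L(\la)=z_L$. The finite sets $\cT_L^c$ increase with $L$ and exhaust all trees, so $y_L(\la)\uparrow y(\la)$.

Let $M$ be a large constant. Take fresh standard Gaussian tensors $\bmZ^1,\dots,\bmZ^M$ with average $\bar\bmZ$, and put
\[
\bmX^a=\bmX+\sqrt M\,n^{-k/4}(\bmZ^a-\bar\bmZ)=:\bmS+\sqrt M\,n^{-k/4}\bmW^a .
\]
A covariance computation shows that $\bmW^1,\dots,\bmW^M$ are independent standard Gaussian tensors. For an injective map $\phi$ from the points of $\tau$ to $\{1,\dots,M\}$, let $F_\tau^\phi$ be \eqref{e:F} with $\bmX_v=\bmX^{\phi(v)}$. With $(M)_m=M(M-1)\cdots(M-m+1)$, we set
\begin{align}\label{e:A}
A_c=\sum_{\tau\in\cT_L^c}\frac{\la^{2|\tau|}}{(M)_{2|\tau|}}\sum_\phi F_\tau^\phi.
\end{align}
There are boundedly many terms, so the cost is $O(n^{k+1})$. Lemma \ref{l:indep} applies to each term with $\sigma^2=M$. Hence $A_c$ satisfies the three bounds \eqref{e:three}, with $A_c^0$ obtained by replacing $\bmS$ by $0$.

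\emph{The mean.} By multilinearity, $\bE F_\tau^\phi$ is \eqref{e:F} with $\bmS$ at every point. Summing over $\cT_t^c$ shows that $\bE A_c=H_{c,L}$, where
\[
H_{c,0}=I,\qquad H_{c,t+1}=\sum_{j=0}^L\Big[\la^2\,\Mat_c(\bmS)\Big(\bigotimes_{c'\neq c}H_{c',t}\Big)\Mat_c(\bmS)^\top\Big]^j.
\]
By induction these matrices are positive semidefinite, which completes \eqref{e:Avar}. Suppose that $\bmS\in\cS(r,\la,\Lambda)$ and $H_{c',t}\succeq z_tP_{c'}$ for all $c'$. Then the matrix in brackets is supported on the range of $P_c$, and is at least $\la^4z_t^{k-1}$ there. By \eqref{e:z}, $H_{c,t+1}\succeq z_{t+1}P_c$. This proves \eqref{e:Amean}.

\emph{The norm.} By symmetry take $c=1$. Let $t_d$ be the number of trees in $\cT_L^1$ with $d$ nodes. Their labelings give $(2d)!\,t_d$ melonic diagrams, and by Lemma \ref{l:stable} these have pairwise different $\pi$. Let $\Delta_d$ be the sum of their tensors $\delta_\pi$. By \eqref{e:gram},
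\[
\|\Delta_d\|_\rF^2\leq(2d)!\,t_d\,n^{kd+1}e^{kd(d+1)/n}.
\]
Group the terms of $A_1^0$ by the image $J$ of $\phi$. A set $J$ of size $2d$ contributes the contraction of $\Delta_d$ with $\bigotimes_{a\in J}\bmW^a$, multiplied by $\la^{2d}M^dn^{-kd/2}/(M)_{2d}$. Different sets $J$ contribute orthogonally in $L^2$. Therefore
\[
\bE\|A_1^0\|_\rF^2=\sum_d\binom M{2d}\frac{\la^{4d}M^{2d}n^{-kd}}{(M)_{2d}^2}\|\Delta_d\|_\rF^2
\leq n\sum_d t_d\,\la^{4d}\,\frac{M^{2d}}{(M)_{2d}}\,e^{kd(d+1)/n}.
\]
Here $d$ is bounded in terms of $k$ and $L$, and $\sum_dt_d\la^{4d}=y_L(\la)$. For $M$ large enough, the right side is at most $(1+\eta/2)y_L(\la)n+C$. Together with $\bE\|A_1-A_1^0\|_\rF^2\leq Cr$, this gives \eqref{e:Anorm}.
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}\label{s:plow}

We use the following result of Schramm and Wein \cite[Theorem 2.2]{SW}. Let $(x,T)\in\bR\times\bR^N$ have all moments finite, and let $Z$ be an independent standard Gaussian vector. Then every polynomial $f$ of degree at most $D$ satisfies
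\begin{align}\label{e:SW}
\big(\bE[xf(T+Z)]\big)^2\leq\bE[f(T+Z)^2]\sum_{m=0}^D\frac1{m!}\sum_{i_1,\dots,i_m}\kappa(x,T_{i_1},\dots,T_{i_m})^2,
\end{align}
where $\kappa$ denotes the joint cumulant.

\begin{proof}[Proof of the upper bound in \eqref{e:corr}]
Let $\la<\la_*$. Apply \eqref{e:SW} with $T=n^{k/4}\bmS$ to each entry of $Q$, and use the Cauchy--Schwarz inequality. Cumulants with odd $m$ vanish, by the symmetry $\bm G\mapsto-\bm G$. So
\[
\Corr_D^2\leq\sum_{d\leq D/2}\frac{\|\kappa_d\|_\rF^2}{(2d)!},
\]
where $\kappa_d$ is the tensor of joint cumulants of one entry of $Q$ and $2d$ entries of $T$.

Each of these entries is a sum of products of centered Gaussian variables. The joint cumulant of such products is the sum over those Wick pairings which connect all the products \cite{PT}. Give the entries of $T$ the labels $1,\dots,2d$, and give the two factors of $Q_{ij}=\sum_a(U_1)_{ia}(U_1)_{ja}$ the labels $*,*'$. Let $\pi_0$ record the pairing of the core entries, and $\pi_c$ the pairing of the entries of $U_c$. Add the root to $\pi_c$ for $c\neq1$. In $\pi_0$, the root records the shared index $a$. The connected pairings are then exactly the diagrams.

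A diagram has $kd+1$ pairs of factor entries, and each contributes $1/n$. Its number of free rank indices is
\[
\sum_{c=1}^k\cyc(\pi_0,\pi_c)-(k-1)=(k-1)d+1-\omega(\pi_0,\pi).
\]
The scalar prefactors multiply to $(\la^2n^{k/2}r^{1-k})^d$. Hence
\[
\kappa_d=\la^{2d}\,r\,n^{-kd/2-1}\sum_\pi w(\pi)\delta_\pi,\qquad w(\pi)=\sum_{\pi_0}r^{-\omega(\pi_0,\pi)},
\]
where $\pi_0$ ranges over the matchings that make $(\pi_0,\pi)$ a diagram. By \eqref{e:gram},
\begin{align}\label{e:kappa}
\|\kappa_d\|_\rF^2\leq\frac{r^2}n\,\la^{4d}e^{kd(d+1)/n}\sum_\pi w(\pi)^2.
\end{align}

The last sum runs over pairs of diagrams $(\pi_0,\pi)$ and $(\pi_0',\pi)$, with weight $r^{-\omega-\omega'}$. For each pair, choose $\tilde\pi$ by Lemma \ref{l:surgery}, so that $(\pi_0,\tilde\pi)\in\cM_d$. Lemmas \ref{l:surgery} and \ref{l:stable} give
\[
\omega+\omega'\geq\frac12\dist(\pi_0,\pi_0')+\frac12\sum_{c=1}^k\dist(\tilde\pi_c,\pi_c).
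\]
Fix $(\pi_0,\tilde\pi)$ and sum freely over the $k+1$ matchings $\pi_0',\pi_1,\dots,\pi_k$, using \eqref{e:ball} with $x=r^{-1/2}$. By \eqref{e:count},
\[
\sum_\pi w(\pi)^2\leq(2d)!\,f_d\,e^{(k+1)d(d+1)/\sqrt r}.
\]
Put $\theta=(2k+1)(D+1)/\sqrt r$, which tends to zero. Substituting into \eqref{e:kappa}, we obtain
\[
\frac n{r^2}\Corr_D^2\leq\sum_{d\geq0}f_d\,\la^{4d}e^{\theta d}=y\big(\la e^{\theta/4}\big)\longrightarrow y(\la).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{e:corr}]
Fix $\la'<\la$, $L$ and $\eta$, and take $A_1$ from Theorem \ref{t:weights} with these parameters. Let $F(\bmX)$ be its average over the auxiliary Gaussian variables. This is a polynomial of bounded degree, so it is admissible for large $n$.

Apply the theorem conditionally on $(\bm G,U_1,\dots,U_k)$, with $\Lambda=\max_c\|\Mat_c(\bmS)\|$. The moments of $\Lambda$ are bounded, so \eqref{e:Anorm} and Jensen's inequality give
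\[
\bE\|F\|_\rF^2\leq(1+\eta)y_L(\la')n+O(r).
\]
The conditional mean of $A_1$ is always positive semidefinite. With probability tending to one it is at least $y_L(\la')P_1$, while $Q=P_1QP_1$ and $\Tr Q\geq(1-o(1))r$. Hence $\bE\langle F,Q\rangle\geq(1-o(1))y_L(\la')r$. It follows that
\[
\liminf_{n\to\infty}\frac n{r^2}\Corr_D^2\geq\frac{y_L(\la')}{1+\eta}.
\]
Let $\eta\to0$, then $\la'\uparrow\la$, and then $L\to\infty$. This also covers the case $y(\la)=\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{e:mmse}]
Almost surely, $Q$ and $P_1$ have the same range. Therefore
\[
\bE\|Q-P_1\|_\rF^2=\bE\|U_1^\top U_1-I\|_\rF^2=r(r+1)/n.
\]
For $\la<\la_*$, this and \eqref{e:corr} give $\bE\langle F,P_1\rangle\leq C'rn^{-1/2}(\bE\|F\|_\rF^2)^{1/2}$, with $C'=C'(k,\la)$. Expanding the square, $\bE\|F-P_1\|_\rF^2\geq r-C'^2r^2/n$.
\end{proof}

Our results do not cover the critical point $\la=\la_*$. They also do not identify the degree at which the barrier gives way to a smooth trade-off like that of rank one. The restriction $D=o(\sqrt r)$ comes from the free summation over matchings above, and is probably not optimal. We conjecture that Theorem \ref{t:low} holds for all $D=o(r)$ with $D\to\infty$, and that a variant of Algorithm 1 succeeds for $\la>\la_*$ with no upper bound $\Lambda$ on the singular values.

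\small
\begin{thebibliography}{99}
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.
\bibitem{BHH} G. Ben Arous, D. Z. Huang and J. Huang. Long random matrices and tensor unfolding. arXiv:2110.10210, 2021.
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111, 2012.
\bibitem{BGRR} V. Bonzom, R. Gurau, A. Riello and V. Rivasseau. Critical behavior of colored tensor models in the large $N$ limit. \emph{Nuclear Phys. B} 853, 2011.
\bibitem{BBH} M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.
\bibitem{DDV1} L. De Lathauwer, B. De Moor and J. Vandewalle. A multilinear singular value decomposition. \emph{SIAM J. Matrix Anal. Appl.} 21, 2000.
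\bibitem{DDV2} L. De Lathauwer, B. De Moor and J. Vandewalle. On the best rank-1 and rank-$(R_1,\dots,R_N)$ approximation of higher-order tensors. \emph{SIAM J. Matrix Anal. Appl.} 21, 2000.
\bibitem{EGV} B. Even, C. Giraud and N. Verzelen. Computational lower bounds in latent models: clustering, sparse-clustering, biclustering. Preprint, 2025.
\bibitem{FD} M. J. Feldman and D. L. Donoho. Sharp recovery thresholds of tensor PCA spectral algorithms. \emph{NeurIPS}, 2023.
\bibitem{FS} D. Fu and Y. Sohn. Low-degree estimation thresholds in planted hypergraphs and tensor PCA. arXiv:2605.30113, 2026.
\bibitem{Gurau} R. Gurau. Universality for random tensors. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp. Finding structure with randomness. \emph{SIAM Rev.} 53, 2011.
\bibitem{HS} S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.
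\bibitem{KX} P. K. Kothari and J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. \emph{SODA}, 2026.
\bibitem{KMW} D. Kunisky, C. Moore and A. S. Wein. Tensor cumulants for statistical inference on invariant distributions. arXiv:2404.18735, 2024.
\bibitem{LCC} H. Lebeau, F. Chatelain and R. Couillet. A random matrix approach to low-multilinear-rank tensor approximation. \emph{J. Mach. Learn. Res.} 26, 2025.
\bibitem{Li} Z. Li. A smooth computational transition in tensor PCA. arXiv:2509.09904, 2025.
\bibitem{OTR} M. Ouerfelli, M. Tamaazousti and V. Rivasseau. Random tensor theory for tensor decomposition. \emph{AAAI}, 2022.
\bibitem{PT} G. Peccati and M. S. Taqqu. \emph{Wiener Chaos: Moments, Cumulants and Diagrams}. Springer, 2011.
\bibitem{RM} E. Richard and A. Montanari. A statistical model for tensor PCA. \emph{NeurIPS}, 2014.
\bibitem{SW} T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.
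\bibitem{SoW} Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}, 2025.
\bibitem{SMG} T. Szwagier, X. Mai and J. H. de Morais Goulart. A random matrix analysis of symmetric tensor unfolding. arXiv:2611.05137, 2026.
\bibitem{WEM} A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. \emph{FOCS}, 2019.
\bibitem{ZX} A. Zhang and D. Xia. Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\end{thebibliography}

\end{document}
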